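\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sumst}{\sideset{}{^{*}}\sum}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Hu--L\"u bounds]
{A Short Proof of the Hu--L\"u Bounds for
$\mathrm{GL}(3)\times\mathrm{GL}(2)$ Shifted Convolution Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\lambda_\pi(1,n)$ be the Fourier coefficients of a Hecke--Maass cusp
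form for $\mathrm{SL}(3,\Z)$. Hu and L\"u recently obtained a power saving
of $1/22$ for the shifted convolution of these coefficients with the divisor
function, and with the representation function of a positive definite binary
quadratic form. Their proof, like the earlier one of Blomer and Li, applies
one circle method inside another. We give a short proof of both theorems,
with the same exponent and the same uniformity in the shift.

The shift is detected by an average of Ramanujan sums. The resulting error is
controlled by the mean square of the convolution sum over all shifts, and we
show that this mean square has square-root cancellation. This one estimate
replaces the second circle method and the local analysis of Jutila's weight.
\end{abstract}

\maketitle

\section{Introduction}

The shifted convolution problem for two arithmetic sequences $\alpha$ and
$\beta$ is to evaluate
\begin{align*}
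\sum_{n\le X}\alpha(n)\beta(n+h),\qquad h\ne0,
\end{align*}
with an error that saves a power of $X$. Such sums are the off-diagonal terms
in moments of $L$-functions. They are well understood when both sequences
come from $\mathrm{GL}(2)$; see for instance \cite{BH,DFI}. For
$\mathrm{GL}(3)\times\mathrm{GL}(2)$, the first results concerned the ternary
divisor function, which can be opened as a convolution
\cite{Hooley,Pitt,Topacogullari}.

The coefficients $\lambda_\pi(1,n)$ of a cusp form for $\mathrm{SL}(3,\Z)$
cannot be opened in this way. Munshi \cite{Munshi} treated their correlation
with the coefficients of a $\mathrm{GL}(2)$ cusp form by Jutila's circle
method \cite{Jutila92,Jutila96}, taking as moduli products of two primes. Xi
\cite{Xi} corrected the saving in that work to $1/26$ and improved it to
$1/22$. Both authors bound the error in Jutila's method by using square-root
cancellation in every additive twist of the $\mathrm{GL}(2)$ coefficients.

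The divisor function $d(n)$ does not have this property. Blomer and Li
\cite{BL} overcame the difficulty by applying a second circle method, with a
Kloosterman refinement, to the error term of the first, and saved $1/42$. Hu
and L\"u \cite{HL} reached $1/22$ through a finer study of Jutila's weight on
the major arcs. Our purpose is to give a simpler proof of their result
\cite[Theorem 1.1]{HL}.

\begin{theo}\label{thm:divisor}
Let $\pi$ be a Hecke--Maass cusp form for $\mathrm{SL}(3,\Z)$ with normalized
Fourier coefficients $\lambda_\pi(1,n)$, and let $X\ge1$. Suppose that $W$
and $W_0$ are smooth and supported in $[X,2X]$, with $x^jW^{(j)}(x)\ll_j1$
and $x^jW_0^{(j)}(x)\ll_j1$. For every $\ee>0$ and all integers
$1\le h\le X$,
\begin{align*}
\sum_{m-n=h}\lambda_\pi(1,n)d(m)W_0(m)W(n)\ll X^{1-\frac1{22}+\ee}.
\end{align*}
The implied constant depends only on $\pi$, $\ee$ and the constants in the
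derivative bounds.
\end{theo}

The same obstacle arises for the number $r(n,\cQ)$ of representations of $n$
by a positive definite quadratic form $\cQ$. Forms in at least four variables
were treated by Jiang and L\"u \cite{JL}. The binary case is
\cite[Theorem 1.2]{HL}, and our argument covers it too.

\begin{theo}\label{thm:form}
Let $\pi$ and $X$ be as above, and let $\cQ$ be a positive definite integral
binary quadratic form. Suppose that $\phi$ is smooth and supported in
$[X,2X]$, with $x^j\phi^{(j)}(x)\ll_j1$. For every $\ee>0$ and all integers
$1\le h\le X$,
\begin{align*}
\sum_n\lambda_\pi(1,n+h)r(n,\cQ)\phi(n)\ll X^{1-\frac1{22}+\ee}.
\end{align*}
The implied constant depends only on $\pi$, $\cQ$, $\ee$ and the constants in
the derivative bounds.
\end{theo}

We now describe the proof. Let $\cC(h)$ be the sum in
Theorem~\ref{thm:divisor}, and let $F$ and $G$ be the exponential sums with
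coefficients $\lambda_\pi(1,n)W(n)$ and $d(m)W_0(m)$. We replace the
condition $m-n=h$ by an average of Ramanujan sums to moduli of size $Q$. This
gives $\cC(h)=S_1+S_2$, where $S_1$ is ready for Voronoi summation and
\begin{align*}
S_2\ll\frac{X^{\ee}}{Q}\sum_k|\cC(k)|
\ll\frac{X^{1/2+\ee}}{Q}
\Big(\int_0^1|F(\alpha)G(\alpha)|^2\,d\alpha\Big)^{1/2}.
\end{align*}
The new point is that this integral is $O(X^{2+\ee})$, just as if $G$ had
square-root cancellation everywhere (Proposition~\ref{prop:mean}). Up to
factors $X^\ee$, the reason is the following. The sum $G$ exceeds $\sqrt X$
only within $1/X$ of a fraction $a/c$ with $c\le\sqrt X$, and there it is
$O(X/c)$. For a given $c$ these intervals have total length $O(c/X)$, and the
average of $|F|^2$ over them is $O(X)$. So each $c$ contributes $O(X^2/c)$,
and the sum over $c$ costs a logarithm.

Thus we never need to know how Jutila's weight behaves near a rational point.
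The Kloosterman refinement disappears, and with it the Poisson expansion of
the weight, the packing of its nonzero frequencies, and the asymptotic
evaluations of its zero frequency and its normalizing constant
\cite[Sections 3.1 and 5.1]{HL}. The argument uses just two properties of
$G$, so it does not have to be repeated for Theorem~\ref{thm:form}.

The other ideas come from earlier work. The average of Ramanujan sums is
Jutila's approximation, read on the side of Fourier coefficients. The
treatment of $S_1$ by products of two primes, Cauchy--Schwarz and Poisson
summation is Munshi's. We keep the dual $\mathrm{GL}(2)$ variable inside the
square, as Xi and Blomer--Li do, and the sizes of the two factors are those
chosen by Hu and L\"u. Voronoi summation followed by orthogonality, which
gives the average of $|F|^2$, is familiar from work on variances in
arithmetic progressions \cite{Blomer,KR}.

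We prove the bound for $S_1$ in full and quote no lemma from \cite{BL} or
\cite{HL}. Its diagonal and degenerate terms are handled by orthogonality, so
the Adolphson--Sperber estimates used in those papers are not needed. Apart
from Weil's bound, the only input from algebraic geometry is the standard
estimate for the correlation of two Kloosterman sums modulo a prime. The
earlier proofs also use an estimate of this kind.

\section{Preliminaries}

We put $e(z)=e^{2\pi iz}$, $e_q(z)=e(z/q)$ and
$\widehat f(\xi)=\int f(x)e(-x\xi)\,dx$. Starred sums run over reduced
residue classes, and $S(a,b;q)=\sum^*_{x\bmod q}e_q(ax+b\bar x)$ is the
Kloosterman sum, which is real.

Fix $0<\ee<1/100$. We may assume that $X$ is sufficiently large. The notation
$U\lle V$ means that $U\ll X^{C\ee}V$ for some absolute constant $C$. The
letter $A\ge2$ denotes an arbitrarily large fixed number, on which implied
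constants, but not $C$, may depend. Throughout, $h$ is an integer with
$1\le|h|\le X$, no constant depends on $h$, and
\begin{align*}
P=X^{2/11},\qquad R=X^{4/11},\qquad Q=PR=X^{6/11}.
\end{align*}

\subsection{An approximate delta symbol}

Let $\cP$ and $\cR$ be the sets of primes not dividing $h$ in $(P/2,P]$ and
$(R/2,R]$ respectively. Put $\cM=\{pr:p\in\cP,\ r\in\cR\}$ and
\begin{align*}
L=\sum_{q\in\cM}\varphi(q),\qquad
\Delta(k)=\frac1L\sum_{q\in\cM}\ \sumst_{a\bmod q}e_q(ak).
\end{align*}

\begin{lemma}\label{lem:delta}
We have $L^{-1}\lle Q^{-2}$, $\Delta(0)=1$, and $\Delta(k)\lle Q^{-1}$ for
integers $1\le|k|\le4X$.
\end{lemma}

\begin{proof}
A nonzero integer of absolute value at most $4X$ has $O(1)$ prime factors
larger than $P/2$. Applied to $h$, this and the prime number theorem give
$L\gg Q^2/\log^2X$. Applied to $k$, it gives
\begin{align*}
L\Delta(k)=\sum_{p\in\cP}(p\mathbf 1_{p\mid k}-1)
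\sum_{r\in\cR}(r\mathbf 1_{r\mid k}-1)\ll PR,
\end{align*}
by the multiplicativity of Ramanujan sums. The value at $k=0$ is clear.
\end{proof}

\subsection{Maass forms for $\mathrm{SL}(3,\Z)$}

The standard facts below are collected in \cite[Section 2]{Xi}; see also
\cite{Goldfeld}. The Rankin--Selberg bound and the Hecke relation are
\begin{gather}
\sum_{n\le Y}\big(|\lambda_\pi(1,n)|^2+|\lambda_\pi(n,1)|^2\big)
\ll Y^{1+\ee},\label{eq:RS}\\
\lambda_\pi(n,\ell)=\sum_{u\mid(n,\ell)}\mu(u)
\lambda_\pi(n/u,1)\lambda_\pi(1,\ell/u).\notag
\end{gather}
They imply $\lambda_\pi(n,\ell)\ll n\ell$. After Cauchy--Schwarz in $u$, they
also give
\begin{align}\label{eq:Lambda}
\sum_{\ell\le X}\Lambda_\ell\lle1,\qquad\text{where}\quad
\Lambda_\ell=\sum_{n\le X}\frac{|\lambda_\pi(n,\ell)|^2}{n\ell}.
\end{align}
Let $\alpha_1,\alpha_2,\alpha_3$ be the Langlands parameters of $\pi$. Their
sum is zero and $|\Re\alpha_j|<1/2$. Set
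\begin{align*}
\gamma_\pm(s)=\frac{\pi^{-3s-3/2}}2\left(
\prod_{j=1}^3\frac{\Gamma(\frac{1+s+\alpha_j}2)}{\Gamma(\frac{-s-\alpha_j}2)}
\mp i\prod_{j=1}^3
\frac{\Gamma(\frac{2+s+\alpha_j}2)}{\Gamma(\frac{1-s-\alpha_j}2)}\right).
\end{align*}
These functions are holomorphic for $\sigma=\Re s\ge-1/2$, and Stirling's
formula gives $\gamma_\pm(s)\ll_\sigma(1+|s|)^{3\sigma+3/2}$ there. The
Voronoi formula of Miller--Schmid \cite{MS} and Goldfeld--Li \cite{GL} reads
as follows.

\begin{lemma}\label{lem:voronoi3}
Let $g\in C_c^\infty(0,\infty)$ have Mellin transform $\widetilde g$, and let
$(a,q)=1$. Then
\begin{align*}
\sum_n\lambda_\pi(1,n)e_q(an)g(n)=q\sum_\pm\sum_{\ell\mid q}\sum_{n\ge1}
\frac{\lambda_\pi(n,\ell)}{n\ell}S\Big(\bar a,\pm n;\frac q\ell\Big)
\Phi_\pm\Big(\frac{\ell^2n}{q^3}\Big),
\end{align*}
where
$\Phi_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)
\widetilde g(-s)\,ds$ for any $\sigma\ge-1/2$.
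\end{lemma}

From now on $W$ is any smooth function supported in $[X/2,4X]$ with
$x^jW^{(j)}(x)\ll_j1$, and
\begin{align*}
F(\alpha)=\sum_n\lambda_\pi(1,n)W(n)e(n\alpha).
\end{align*}
The next lemma serves for both $S_1$ and $S_2$.

\begin{lemma}\label{lem:F}
Let $|z|\le X^{\ee-1}$ and $q^3X^{4\ee-1}\le N\le X$. For $(a,q)=1$ we have
\begin{align*}
F\Big(\frac aq+z\Big)=\sum_{\ell\mid q}F_\ell(a,q)+O(X^{-10}),
\end{align*}
where
\begin{align*}
F_\ell(a,q)=\sqrt{\frac Xq}\sum_\pm\int_\R\kappa_\pm(t)
\Big(\frac{q^3}{\ell^2}\Big)^{it}\sum_{n\le N/\ell^2}
\frac{\lambda_\pi(n,\ell)}{n^{1/2+it}}
S\Big(\bar a,\pm n;\frac q\ell\Big)\,dt.
\end{align*}
The functions $\kappa_\pm$ do not depend on $a,q,\ell$, and
$\int|\kappa_\pm|\lle1$. Moreover,
\begin{align}\label{eq:F-mean}
\sumst_{a\bmod q}|F_\ell(a,q)|^2\lle X\Big(q+\frac N\ell\Big)\Lambda_\ell.
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:voronoi3} to $g(x)=W(x)e(zx)$. Since
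$x^jg^{(j)}(x)\ll_jX^{j\ee}$, integration by parts gives
$\widetilde g(-s)\ll_\sigma X^{-\sigma}(1+|s|/X^\ee)^{-A}$. Hence
\begin{align*}
\Phi_\pm\Big(\frac{\ell^2n}{q^3}\Big)
\ll_\sigma X^{(3\sigma+3)\ee}\Big(\frac{q^3}{X\ell^2n}\Big)^{\sigma}
\le X^{(3-\sigma)\ee}\Big(\frac N{\ell^2n}\Big)^\sigma\qquad(\sigma>0).
\end{align*}
Taking $\sigma$ large, we see that the terms with $\ell^2n>N$ contribute
$O(X^{-10})$. In the other terms take $\sigma=-1/2$. This gives the stated
formula, with
\begin{align*}
\kappa_\pm(t)=\frac{\gamma_\pm(-\frac12+it)\,\widetilde g(\frac12-it)}
{2\pi\sqrt X}\ll\Big(1+\frac{|t|}{X^\ee}\Big)^{-2}.
\end{align*}

To prove \eqref{eq:F-mean}, put $c=q/\ell$ and $Y=N/\ell^2$. As $a$ varies,
$\bar a$ meets each class modulo $c$ at most $\ell$ times. Two applications
of orthogonality modulo $c$ therefore give, for any complex numbers
$(u_n)_{1\le n\le Y}$,
\begin{align*}
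\sumst_{a\bmod q}\Big|\sum_nu_nS(\bar a,\pm n;c)\Big|^2
&\le\ell c\sumst_{x\bmod c}\Big|\sum_nu_ne_c(nx)\Big|^2\\
&\le\ell c^2\sum_{y\bmod c}\Big|\sum_{n\equiv y\bmod c}u_n\Big|^2
\le q(c+Y)\sum_n|u_n|^2.
\end{align*}
We use this with $u_n=\lambda_\pi(n,\ell)n^{-1/2-it}$, for which
$\sum|u_n|^2\le\ell\Lambda_\ell$. Minkowski's inequality in $t$ then yields
\eqref{eq:F-mean}.
\end{proof}

\subsection{Exponential sums with the divisor function}

We call a trigonometric polynomial
\begin{align*}
G(\alpha)=\sum_{X\le m\le2X}b(m)e(-m\alpha)
\end{align*}
\emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(G1)] For every fixed $A$ and all real $\alpha$,
\begin{align*}
|G(\alpha)|^2\lle X+\sum_{c\le2\sqrt X}\frac{X^2}{c^2}
\sum_{\substack{a\in\Z\\(a,c)=1}}
\Big(1+X\Big|\alpha-\frac ac\Big|\Big)^{-A}.
\end{align*}
\item[(G2)] For every $q\in\cM$ there is a function $\beta_q$ on $\Z/q\Z$
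such that
\begin{align*}
G\Big(\frac aq\Big)=\sum_{m\bmod q}\beta_q(m)e_q(m\bar a)
\qquad\text{for }(a,q)=1,
\end{align*}
with $\sum_m|\beta_q(m)|\lle Q$ and $\sum_m|\beta_q(m)|^2\lle X$.
\end{itemize}

For the divisor function, (G1) comes from the hyperbola method (compare
\cite{GP}). Property (G2) comes from the classical Voronoi formula
\cite[(4.49)]{IK}, which we recall together with the usual bound for the
Bessel transform \cite[Section 2]{FGKM}.

\begin{lemma}\label{lem:voronoi2}
Let $W_0$ be as in Theorem~\ref{thm:divisor}, let $\gamma$ be Euler's
constant, and let $(a,q)=1$. Then
\begin{align*}
\sum_md(m)W_0(m)e_q(-am)
={}&\frac1q\int W_0(x)\Big(\log\frac x{q^2}+2\gamma\Big)dx\\
&+\frac1q\sum_{m\ne0}d(|m|)\Psi\Big(\frac m{q^2}\Big)e_q(m\bar a),
\end{align*}
where $\Psi(y)$ is the integral of $W_0(x)$ against
$-2\pi Y_0(4\pi\sqrt{xy})$ if $y>0$, and against $4K_0(4\pi\sqrt{x|y|})$ if
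$y<0$. One has
\begin{align*}
\Psi(y)\ll X\min\big(1+|\log(X|y|)|,\ (X|y|)^{-A}\big).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:d-admissible}
The polynomial $G$ with $b(m)=d(m)W_0(m)$ is admissible.
\end{lemma}

\begin{proof}
Fix a smooth function $\omega$ on $(0,\infty)$ with $\omega(t)+\omega(1/t)=1$
and $\omega(t)=0$ for $t\ge2$. Then $d(m)=2\sum_{uv=m}\omega(u/v)$, and for
$m\le2X$ only $u\le2\sqrt X$ occurs. The function
$f_u(v)=\omega(u/v)W_0(uv)$ is supported in $[X/u,2X/u]$ and satisfies
$v^jf_u^{(j)}(v)\ll_j1$. Poisson summation in $v$ gives
\begin{align*}
G(\alpha)=2\sum_{u\le2\sqrt X}\sum_{k\in\Z}\widehat{f_u}(u\alpha-k)
\ll\sum_{u\le2\sqrt X}\frac Xu\sum_{k\in\Z}
\Big(1+X\Big|\alpha-\frac ku\Big|\Big)^{-A}.
\end{align*}
Writing $k/u=a/c$ in lowest terms, we obtain
\begin{align*}
G(\alpha)\ll\log X\sum_{c\le2\sqrt X}\frac Xc\sum_{(a,c)=1}
\Big(1+X\Big|\alpha-\frac ac\Big|\Big)^{-A}.
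\end{align*}
The fractions $a/c$ are at least $1/(4X)$ apart, so the weights
$(1+X|\alpha-a/c|)^{-A}$ have bounded sum. Now (G1) follows by
Cauchy--Schwarz.

Let $q\in\cM$ and $M=Q^2/X$, so that $1\le M\le q$. For every $m\in\Z$,
including $m=0$, the coefficient of $e_q(m\bar a)$ in
Lemma~\ref{lem:voronoi2} is
\begin{align}\label{eq:dual-coefficient}
\lle\frac XQ\Big(1+\frac{|m|}M\Big)^{-2}.
\end{align}
Define $\beta_q$ by summing these coefficients over each class modulo $q$.
Then $\sum|\beta_q|\lle XM/Q=Q$ and $\max|\beta_q|\lle X/Q$, which gives
(G2).
\end{proof}

\subsection{Character sums}

For a prime $p\nmid a$, Weil's bound is $|S(a,b;p)|\le2\sqrt p$. We also need
the following consequence of the work of Deligne and Katz. It is
\cite[Corollary 1.6]{FKM} for the Kloosterman sheaf of rank two, with two
factors and no additive twist; see \cite[Section 3]{FKM} for this example.

\begin{lemma}\label{lem:FKM}
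Let $r$ be prime and let $\gamma_1\ne\gamma_2$ be elements of
$\mathrm{PGL}_2(\mathbb F_r)$, acting by fractional linear maps. Then
\begin{align*}
\sum_{\substack{y\in\mathbb F_r\\ \gamma_1y,\,\gamma_2y\ne\infty}}
S(1,\gamma_1y;r)S(1,\gamma_2y;r)\ll r^{3/2},
\end{align*}
with an absolute implied constant.
\end{lemma}

\begin{lemma}\label{lem:correlation}
Let $p_1,p_2,r$ be distinct primes not dividing $h$, and let $k,m_1,m_2$ be
integers with $r\nmid k$. Then
\begin{align*}
\sum_{x_1,x_2}S(h,m_1+\bar x_1;p_1r)S(h,m_2+\bar x_2;p_2r)
\ll(p_1p_2)^{1/2}r^{3/2},
\end{align*}
where $x_i$ runs over the reduced classes modulo $p_ir$, subject to
\begin{align}\label{eq:congruence}
p_2x_1-p_1x_2\equiv k\pmod{p_1p_2r}.
\end{align}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem,
\begin{align*}
S(h,u;p_ir)=S(1,h\bar r^2u;p_i)\,S(1,h\bar p_i^2u;r).
\end{align*}
The congruence \eqref{eq:congruence} leaves at most one choice for $x_i$
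modulo $p_i$. So the two factors of modulus $p_1$ and $p_2$ come out of the
sum, and their product is $O(\sqrt{p_1p_2})$ by Weil's bound. Modulo $r$, put
$y=x_1$, so that $\bar x_2=p_1/(p_2y-k)$. What remains is the sum of
Lemma~\ref{lem:FKM}, with
\begin{align*}
\gamma_1y=\frac h{p_1^2}\Big(m_1+\frac1y\Big),\qquad
\gamma_2y=\frac h{p_2^2}\Big(m_2+\frac{p_1}{p_2y-k}\Big).
\end{align*}
Both maps are invertible, as $r\nmid hp_1p_2$. They are distinct, because
their poles $0$ and $k/p_2$ are distinct in $\mathbb F_r$.
\end{proof}

\section{Proof of Theorem \ref{thm:divisor}}\label{sec:proof}

In this section $G$ is any admissible polynomial. Put
\begin{align*}
\cC(k)=\sum_{m-n=k}\lambda_\pi(1,n)W(n)b(m),
\end{align*}
so that $F(\alpha)G(\alpha)=\sum_{|k|\le3X}\cC(k)e(-k\alpha)$. Since
$\Delta(0)=1$, we have $\cC(h)=S_1+S_2$, where
\begin{align}
S_1&=\sum_k\cC(k)\Delta(h-k)
=\frac1L\sum_{q\in\cM}\ \sumst_{a\bmod q}
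e_q(ah)F\Big(\frac aq\Big)G\Big(\frac aq\Big),\label{eq:S1}\\
S_2&=-\sum_{k\ne h}\cC(k)\Delta(h-k).\notag
\end{align}

\subsection{Estimation of $S_2$}

All that is needed here is a mean square over the shift.

\begin{prop}\label{prop:mean}
We have
\begin{align*}
\sum_k|\cC(k)|^2=\int_0^1|F(\alpha)G(\alpha)|^2\,d\alpha\lle X^2.
\end{align*}
\end{prop}

\begin{proof}
The equality is Parseval's identity. By (G1) and the periodicity of $F$, the
integral is
\begin{align*}
\lle X\int_0^1|F(\alpha)|^2\,d\alpha
+\sum_{c\le2\sqrt X}\frac{X^2}{c^2}\int_\R\
\sumst_{a\bmod c}\Big|F\Big(\frac ac+z\Big)\Big|^2\frac{dz}{(1+X|z|)^A}.
\end{align*}
The first term is $\lle X^2$ by \eqref{eq:RS}. Since $F\lle X$ everywhere,
the range $|z|>X^{\ee-1}$ contributes $O(1)$ if $A$ is large enough. For
$|z|\le X^{\ee-1}$ we apply Lemma~\ref{lem:F} with $q=c$ and $N=4cX^{4\ee}$,
which is allowed because $c^2\le4X$. Cauchy--Schwarz over $\ell\mid c$,
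followed by \eqref{eq:F-mean} and \eqref{eq:Lambda}, gives
\begin{align*}
\sumst_{a\bmod c}\Big|F\Big(\frac ac+z\Big)\Big|^2\lle cX.
\end{align*}
This range therefore contributes
\[
\lle\sum_{c\le2\sqrt X}\frac{X^2}{c^2}\cdot\frac1X\cdot cX\lle X^2.\qedhere
\]
\end{proof}

Lemma~\ref{lem:delta}, Cauchy--Schwarz and Proposition~\ref{prop:mean} now
give
\begin{align}\label{eq:S2-bound}
S_2\lle\frac1Q\sum_{|k|\le3X}|\cC(k)|\lle\frac{X^{3/2}}Q=X^{21/22}.
\end{align}

\subsection{Estimation of $S_1$}

Put $N=Q^3X^{4\ee-1}=X^{7/11+4\ee}$. For $q\in\cM$, property (G2) and
orthogonality give
\begin{align}\label{eq:G-mean}
\sumst_{a\bmod q}\Big|G\Big(\frac aq\Big)\Big|^2
\le q\sum_{m\bmod q}|\beta_q(m)|^2\lle QX.
\end{align}
Voronoi summation in \eqref{eq:S1} will lead to the sums
\begin{align*}
K_q(n)=\sumst_{a\bmod q}e_q(ah)G\Big(\frac aq\Big)S(\bar a,n;q).
\end{align*}

\begin{lemma}\label{lem:bilinear}
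For $r\in\cR$ and complex numbers $\xi_p$ with $|\xi_p|\le2$,
\begin{align*}
\Sigma:=\sum_{|n|\le N}\Big|\sum_{p\in\cP}\xi_pK_{pr}(n)\Big|^2
\lle X^{32/11}.
\end{align*}
\end{lemma}

\begin{proof}
Opening the Kloosterman sum, we have
$K_q(n)=\sum^*_{x\bmod q}H_q(x)e_q(nx)$, where by (G2)
\begin{align}\label{eq:H}
H_q(x)=\sumst_{a\bmod q}e_q(ah+\bar a\bar x)G\Big(\frac aq\Big)
=\sum_{m\bmod q}\beta_q(m)S(h,m+\bar x;q).
\end{align}
The function $V(x)=x^{-2}\sin^2(\pi x/2)$ is nonnegative and is at least $1$
on $[-1,1]$. Its Fourier transform is
$\widehat V(\xi)=\pi^2\max(0,\frac12-|\xi|)$. We majorize $\Sigma$ by the sum
over all $n\in\Z$ with weight $V(n/N)$, expand the square, and use the
Poisson formula
\begin{align*}
\sum_nV\Big(\frac nN\Big)e\Big(\frac{nx_1}{p_1r}-\frac{nx_2}{p_2r}\Big)
=N\sum_{k\equiv p_2x_1-p_1x_2\bmod p_1p_2r}
\widehat V\Big(\frac{Nk}{p_1p_2r}\Big).
\end{align*}
This gives
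\begin{gather*}
\Sigma\ll N\sum_{p_1,p_2\in\cP}\ \sum_{|k|\le P^2R/N}|T(p_1,p_2,k)|,\\
T(p_1,p_2,k)=\sum_{x_1,x_2}H_{p_1r}(x_1)\overline{H_{p_2r}(x_2)},
\end{gather*}
where $x_i$ runs over the reduced classes modulo $p_ir$ satisfying
\eqref{eq:congruence}. Note that $|k|\le X^{1/11}$, so $|k|$ is smaller than
each of $p_1,p_2,r$.

Suppose that $p_1=p_2=p$. Then \eqref{eq:congruence} forces $p\mid k$, hence
$k=0$ and $x_1=x_2$. The first expression in \eqref{eq:H}, orthogonality and
\eqref{eq:G-mean} give $T(p,p,0)=\sum^*_x|H_{pr}(x)|^2\lle Q^2X$.

Suppose that $p_1\ne p_2$. Then \eqref{eq:congruence} forces $p_1\nmid k$,
hence $k\ne0$ and $r\nmid k$. The second expression in \eqref{eq:H} and
Lemma~\ref{lem:correlation} give
\begin{align*}
T(p_1,p_2,k)\ll PR^{3/2}\sum_{m_1}|\beta_{p_1r}(m_1)|
\sum_{m_2}|\beta_{p_2r}(m_2)|\lle PR^{3/2}Q^2.
\end{align*}
Adding the two cases, we find that
\[
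\Sigma\lle NP\cdot Q^2X+NP^2\cdot\frac{P^2R}N\cdot PR^{3/2}Q^2
\lle PQ^5+P^5R^{5/2}Q^2=2X^{32/11}.\qedhere
\]
\end{proof}

We insert Lemma~\ref{lem:F}, with $z=0$ and the present $N$, into
\eqref{eq:S1}. The divisors of $q=pr$ are $\ell=1,p,r,pr$. For the last two
we have $\ell^2>N$, so $F_\ell=0$. Thus $S_1=S_1'+S_1''+O(1)$, where $S_1'$
comes from $\ell=1$ and $S_1''$ from $\ell=p$.

With $\xi_p=(Q/pr)^{1/2}(pr)^{3it}$ we have
\begin{align*}
S_1'=\frac1L\sqrt{\frac XQ}\sum_{r\in\cR}\sum_\pm\int_\R\kappa_\pm(t)
\sum_{n\le N}\frac{\lambda_\pi(n,1)}{n^{1/2+it}}
\sum_{p\in\cP}\xi_pK_{pr}(\pm n)\,dt.
\end{align*}
Cauchy--Schwarz in $n$, \eqref{eq:Lambda} and Lemma~\ref{lem:bilinear} yield
\begin{align}\label{eq:S1-main}
S_1'\lle\frac R{Q^2}\sqrt{\frac XQ}\,X^{16/11}=X^{21/22}.
\end{align}

Since $N/p\le Q$, the bounds \eqref{eq:F-mean} and \eqref{eq:Lambda} show
that for each $r\in\cR$,
\begin{align*}
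\sum_{p\in\cP}\ \sumst_{a\bmod pr}|F_p(a,pr)|^2\lle QX.
\end{align*}
Cauchy--Schwarz in $(p,a)$ and \eqref{eq:G-mean} then give
\begin{align}\label{eq:S1-rest}
S_1''\lle\frac R{Q^2}(QX)^{1/2}(PQX)^{1/2}=\frac X{\sqrt P}=X^{10/11}.
\end{align}

\subsection{The endgame}

By \eqref{eq:S2-bound}, \eqref{eq:S1-main} and \eqref{eq:S1-rest}, we have
\begin{align}\label{eq:final}
\cC(h)\lle X^{21/22}\qquad(1\le|h|\le X)
\end{align}
for every admissible $G$. By Lemma~\ref{lem:d-admissible} we may take
$b(m)=d(m)W_0(m)$. Since $\ee$ is arbitrarily small,
Theorem~\ref{thm:divisor} follows. \qed

\section{Preliminaries on binary quadratic forms}

Write $\cQ(\bx)=\frac12\bx\cdot B\bx$, where $B$ is an integral symmetric
matrix with even diagonal. Put $D=\det B$ and $B^*=DB^{-1}$. Then
$\cQ^*(\by)=\frac12\by\cdot B^*\by$ is again integral and positive definite.
As $X$ is large, every $q\in\cM$ is coprime to $2D$. For the rest of the
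paper,
\begin{align*}
G(\alpha)=\sum_mr(m,\cQ)\phi(m)e(-m\alpha)
=\sum_{\bx\in\Z^2}\phi(\cQ(\bx))e(-\alpha\cQ(\bx)).
\end{align*}
Poisson summation in residue classes modulo $c$ gives
\begin{align}\label{eq:poisson}
G\Big(\frac ac+z\Big)
=\frac1{c^2}\sum_{\by\in\Z^2}g_c(a,\by)I_z\Big(\frac{\by}c\Big),
\end{align}
where
\begin{align*}
g_c(a,\by)&=\sum_{\bx\bmod c}e_c(-a\cQ(\bx)+\bx\cdot\by),\\
I_z(\bw)&=\int_{\R^2}\phi(\cQ(\bx))e(-z\cQ(\bx)-\bx\cdot\bw)\,d\bx.
\end{align*}
Both factors obey classical estimates, whose proofs we include.

\begin{lemma}\label{lem:gauss}
If $(a,c)=1$, then $|g_c(a,\by)|\le c\sqrt D$. If $q\in\cM$ and $(a,q)=1$,
then
\begin{align*}
g_q(a,\by)=g_q(1,\mathbf 0)\,e_q\big(\overline{aD}\,\cQ^*(\by)\big).
\end{align*}
\end{lemma}

\begin{proof}
Expanding the square and denoting the difference of the two variables by
$\bw$, we get
\begin{align*}
|g_c(a,\by)|^2\le c^2\,\#\{\bw\bmod c:B\bw\equiv\mathbf 0\}
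=c^2\,[\Z^2:B\Z^2+c\Z^2]\le c^2D.
\end{align*}
For $q\in\cM$, the translation $\bx\mapsto\bx+\overline{aD}B^*\by$ gives
$g_q(a,\by)=g_q(a,\mathbf 0)e_q(\overline{aD}\cQ^*(\by))$. After
diagonalizing $\cQ$ modulo $q$, the sum $g_q(a,\mathbf 0)$ is a product of
two quadratic Gauss sums in one variable. Each equals the Jacobi symbol
$(\frac aq)$ times its value at $a=1$. Hence
$g_q(a,\mathbf 0)=g_q(1,\mathbf 0)$.
\end{proof}

\begin{lemma}\label{lem:integral}
With $Z=1+X|z|$, we have
\begin{align*}
I_z(\bw)\ll X\Big(1+\frac{\sqrt X|\bw|}Z\Big)^{-A},\qquad
I_z(\bw)\ll\frac XZ,\qquad I_z(\mathbf 0)\ll\frac X{Z^A}.
\end{align*}
\end{lemma}

\begin{proof}
The function $\phi(\cQ(\bx))e(-z\cQ(\bx))$ is supported on a set of area
$O(X)$, and its derivatives of order $j$ are $O_j((Z/\sqrt X)^j)$.
Integration by parts gives the first bound. In particular $I_z\ll X$ and
$\int_{\R^2}|I_0|\ll1$.

For $z\ne0$, the Fresnel integral shows that the Fourier transform of
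$e(-z\cQ(\bx))$ is a function of constant modulus $(|z|\sqrt D)^{-1}$. Since
$I_z$ is the convolution of this function with $I_0$, we get
$I_z\ll|z|^{-1}$, and the second bound follows.

Finally, $I_z(\mathbf 0)=2\pi D^{-1/2}\widehat\phi(z)$ in polar coordinates,
which gives the third bound.
\end{proof}

\section{Proof of Theorem \ref{thm:form}}

Choose $W$ supported in $[X/2,4X]$, with $W=1$ on $[X,3X]$ and
$x^jW^{(j)}(x)\ll_j1$. In the notation of Section~\ref{sec:proof}, the sum in
Theorem~\ref{thm:form} is $\cC(-h)$ for $b(m)=r(m,\cQ)\phi(m)$. By
\eqref{eq:final}, it is enough to show that $G$ is admissible.

\subsection{Verification of (G1)}

By Dirichlet's theorem, $\alpha=a/c+z$ with $(a,c)=1$, $c\le\sqrt X$ and
$|z|\le1/(c\sqrt X)$. Thus $cZ\le2\sqrt X$. We estimate \eqref{eq:poisson} by
Lemmas~\ref{lem:gauss} and~\ref{lem:integral}. Put $Y=cZX^{\ee-1/2}$. The
terms with $|\by|>Y$ contribute $O(1)$, by the first bound for $I_z$ with a
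large exponent. There are $O(Y^2)$ terms with $0<|\by|\le Y$, and to these we
apply the second bound. To $\by=\mathbf 0$ we apply the third. Altogether,
\begin{align*}
G(\alpha)\ll1+\frac{XY^2}{cZ}+\frac X{cZ^A}
\lle\sqrt X+\frac Xc\Big(1+X\Big|\alpha-\frac ac\Big|\Big)^{-A},
\end{align*}
which implies (G1).

\subsection{Verification of (G2)}

For $q\in\cM$ and $(a,q)=1$, formula \eqref{eq:poisson} and
Lemma~\ref{lem:gauss} give
\begin{align*}
G\Big(\frac aq\Big)=\sum_{m\ge0}e_q(m\bar D\bar a)\,
\frac{g_q(1,\mathbf 0)}{q^2}\sum_{\cQ^*(\by)=m}I_0\Big(\frac{\by}q\Big).
\end{align*}
The inner sum has $r(m,\cQ^*)\ll(1+m)^\ee$ terms, each with
$|\by|^2\asymp m$. By the first bound of Lemma~\ref{lem:integral}, the
coefficient of $e_q(m\bar D\bar a)$ satisfies \eqref{eq:dual-coefficient}.
Define $\beta_q$ by collecting these coefficients according to the class of
$m\bar D$ modulo $q$. As before, $\sum|\beta_q|\lle Q$ and
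$\max|\beta_q|\lle X/Q$. This gives (G2) and completes the proof of
Theorem~\ref{thm:form}. \qed

\end{document}
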